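\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Harmonious chromatic number of bounded degree h\kern0pt ypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $k$-uniform hypergraph with $m$ edges. A vertex coloring of $H$ is \emph{harmonious} if every edge receives $k$ different colors and different edges receive different sets of colors. The least number of colors in such a coloring is the \emph{harmonious chromatic number} $h(H)$, and counting gives $h(H)\ge (k!\,m)^{1/k}$. Edwards in 1997 for graphs, and Bosek, Czerwi\'nski, Grytczuk, and Rz\k{a}\.{z}ewski in 2016 for hypergraphs, conjectured that $h(H)$ exceeds this bound by at most a constant depending only on $k$ and the maximum degree. We prove this conjecture for every $k$.
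\end{abstract}

\section{Introduction}

Hypergraphs in this paper are finite and have no repeated edges. A \emph{$k$-graph} is a hypergraph whose edges have size $k$, and $[n]$ stands for $\{1,\ldots,n\}$. Given a coloring $\varphi\colon V(H)\to[n]$ of a $k$-graph $H$, the \emph{color set} of an edge $f$ is $\varphi(f)=\{\varphi(v)\colon v\in f\}$. The coloring is \emph{harmonious} if the color sets of the edges all have size $k$ and are pairwise different. The \emph{harmonious chromatic number} $h(H)$ is the least $n$ for which a harmonious coloring exists. For graphs, colorings of this kind go back to Frank, Harary, and Plantholt~\cite{FHP} and to Hopcroft and Krishnamoorthy~\cite{HK}.

If $H$ has $m$ edges, then $\binom{h(H)}{k}\ge m$, and so $h(H)\ge(k!\,m)^{1/k}$. Stars show that the gap can grow with the maximum degree. Edwards~\cite{E97,Esurvey} conjectured that for graphs it is bounded in terms of the maximum degree alone. Bosek, Czerwi\'nski, Grytczuk, and Rz\k{a}\.{z}ewski extended the conjecture to all uniformities.

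\begin{conjecture}[Edwards~\cite{E97,Esurvey}; Bosek, Czerwi\'nski, Grytczuk, and Rz\k{a}\.{z}ewski~\cite{BCGR}]\label{conj}
For all $k,\Delta\ge2$ there is a constant $c$ such that every $k$-graph $H$ with $m$ edges and maximum degree at most $\Delta$ satisfies $h(H)\le(k!\,m)^{1/k}+c$.
\end{conjecture}

Edwards~\cite{E97} proved that $h(G)=(1+o(1))\sqrt{2m}$ for graphs of bounded degree. He obtained much sharper results for special classes, including trees~\cite{E96} and triangle-free planar graphs~\cite{E05} of bounded degree. For hypergraphs, the authors of~\cite{BCGR} proved $h(H)=O(m^{1/k})$ with a leading constant depending on $\Delta$, and Czerwi\'nski~\cite{C24} gave another proof. To our knowledge, Conjecture~\ref{conj} has remained open for every $k$, including $k=2$.

Harmonious colorings generalize vertex-distinguishing edge colorings of regular graphs, since the edge stars of a $k$-regular graph form a $k$-graph of maximum degree two. In that setting, Czerwi\'nski~\cite{C26} recently proved the Burris--Schelp conjecture asymptotically for every fixed degree. Gao, Qin, and Shan~\cite{GQS} solved the analogous problem for digraphs exactly. Building on the optimal colorings of Balister, Kostochka, Li, and Schelp~\cite{BKLS}, they interchange two colors $a,b$ along a chain of Kempe paths. The color sets $S\cup\{a\}$ and $S\cup\{b\}$ in the interior of the chain trade places, so only the two ends matter. Such exchanges move an unused color set along a path in the Johnson graph, and a sum of squares measures progress.

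In a hypergraph of larger degree these chains branch, and the effect of an exchange is no longer confined to two ends. We use absorption, building suitable exchanges into the coloring in advance, and we obtain Conjecture~\ref{conj} in full.

\begin{theorem}\label{thm:main}
For all $k,\Delta\ge2$ there is a constant $c$ such that every $k$-graph $H$ with $m$ edges and maximum degree at most $\Delta$ satisfies
\[
(k!\,m)^{1/k}\le h(H)\le(k!\,m)^{1/k}+c.
\]
\end{theorem}

The cancelling exchange and the walk in the Johnson graph of~\cite{GQS} resemble the constructions in Claims~\ref{cl:star} and~\ref{cl:walk}, and one step of Claim~\ref{cl:absorb} uses a sum of squares as in~\cite{GQS}. When $H$ is a disjoint union of cliques, the theorem gives clique packings of complete hypergraphs that miss only $O(n^{k-1})$ edges, so it is natural that design theory enters the proof. Besides the results quoted below, we borrow the algebraic form of clique exchange from Keevash~\cite{K24}, distributive absorption from Montgomery~\cite{M19}, regularity boosting from~\cite{GKLO}, and the idea of coloring one scattered class at a time from~\cite{E97}. We do not optimize $c$.

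\section{Proof of Theorem~\ref{thm:main}}

We identify a $k$-graph with its edge set and write $K_n^k$ for the complete $k$-graph on $[n]$. A family $Z\subseteq K_n^k$ is \emph{$\theta$-bounded} if every $(k-1)$-set lies in at most $\theta n$ of its members. Every $j$-set with $j<k$ then lies in at most $\theta n^{k-j}$ members. A \emph{$q$-clique} is a complete $k$-graph on $q$ vertices. A $k$-graph is \emph{$q$-divisible} if, for $0\le j<k$, every $j$-set lies in a multiple of $\binom{q-j}{k-j}$ edges. For a $(k-1)$-graph $F$ and $a\notin V(F)$, put $a*F=\{S\cup\{a\}\colon S\in F\}$. We write $x=y\pm z$ for $|x-y|\le z$.

\begin{theorem}[Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}]\label{thm:design}
For every nonempty $j$-graph $F$, there are infinitely many $N$ such that $K_N^j$ decomposes into copies of $F$.
\end{theorem}

\begin{theorem}[Delcourt and Postle~\cite{DP}]\label{thm:omni}
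For $q>k$ there is $C_1$ with the following property. Let $X\subseteq K_n^k$ be $\theta$-bounded, where $n^{-1/k}\log n\le\theta\le1/C_1$. Then there are a $C_1\theta$-bounded $A\subseteq K_n^k\setminus X$ and a family $\F$ of $q$-cliques in $X\cup A$ such that each edge lies in at most $C_1$ members of $\F$, and $L\cup A$ decomposes into members of $\F$ for every $q$-divisible $L\subseteq X$.
\end{theorem}

\begin{theorem}[Ehard, Glock, and Joos~\cite{EGJ}]\label{thm:EGJ}
Let $\delta\in(0,1)$, $r\ge2$, and $\xi=\delta/(50r^2)$, and let $D$ be large. Consider an $r$-graph with maximum degree at most $D$, in which any two vertices lie in at most $D^{1-\delta}$ edges, and which has at most $\exp(D^{\xi^2})$ edges. Given at most $\exp(D^{\xi^2})$ nonnegative weight functions on its edges, there is a matching that receives $(1\pm D^{-\xi})/D$ times the total weight of each function $\omega$ whose total weight is at least $D^{1+\delta}\max\omega$.
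\end{theorem}

We also use the following facts.

\begin{fact}\label{fact}
\begin{enumerate}[{\rm(i)}]
\item For $q>k$ there is $C$ such that every $L\subseteq K_n^k$ becomes $q$-divisible after the deletion of at most $Cn^{k-1}$ edges.
\item Let $j\le d\le N-j$. If a real function on the $j$-subsets of $[N]$ sums to zero over the $j$-subsets of every $d$-set, then it is identically zero.
\item There is $d_0$ such that for every $N$, some loopless multigraph on $N$ vertices has maximum degree at most $d_0$ and has at least $\min\{|U|,N-|U|\}$ edges leaving each vertex set $U$.
\end{enumerate}
\end{fact}

Part (ii) is due to Gottlieb~\cite{G66}, and (iii) is the existence of expanders~\cite{HLW}. For (i), put $M=\prod_{j<k}\binom{q-j}{k-j}$ and record for each edge its subsets of size less than $k$. This gives an element of $\mathbb Z_M^s$ with $s\le kn^{k-1}$. Any $M(1+s\log M)$ or more elements of this group contain a nonempty subsequence with sum zero~\cite[Theorem 1.1]{AGP}. We set aside such subsequences as long as possible, and delete the edges that remain.

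An \emph{assignment problem} consists of \emph{tasks}, each with a probability distribution on finitely many \emph{options}. Each option uses a set of \emph{resources}. A \emph{solution} selects an option of positive probability for every task so that no resource is used twice. The \emph{load} of a resource is the expected number of tasks that use it when the options are chosen at random. The load of a pair of resources is the expected number of tasks that use both. A \emph{test} $\omega$ gives each option of each task a weight in $[0,1]$. Its \emph{value} is the total weight of the selected options, and $\E\omega$ is its expected value under the random choice.

In the next two lemmas, $r$ is fixed and $n$ is large. Every option uses at most $r$ resources, and there are at most $n^r$ tasks, resources, and tests.

\begin{lemma}\label{lem:greedy}
Suppose that every resource has load at most $1/(10r)$ and is used by any one task with probability at most $n^{-1/4}$. Then there is a solution in which every test $\omega$ has value at most $4\E\omega+n^{1/5}$.
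\end{lemma}

\begin{proof}
Process the tasks in order. Each chooses from its distribution conditioned on avoiding the resources already used, and we stop if this event has probability less than $1/2$. Conditioning at most doubles probabilities, and $2^x\le1+x$ on $[0,1]$. Hence the value $V$ accumulated by a test $\omega$ satisfies $\E\,2^V\le e^{2\E\omega}$. By Markov's inequality, $V\le4\E\omega+n^{1/5}$ with probability at least $1-2^{-n^{1/5}}$.

For each task $T$, add the test that gives an option $o$ the weight $n^{1/4}/r$ times the probability that a random option of $T$ shares a resource with $o$. Its expectation is at most $n^{1/4}/(10r)$. With high probability all tests obey the above bound. In that case the options blocked for $T$ have probability at most $0.4+o(1)$, so the process never stops.
\end{proof}

\begin{lemma}\label{lem:nibble}
Fix $\kappa\in(0,1)$. Suppose that every resource has load at most $1-\kappa$ and is used by any one task with probability at most $n^{-1/3}$, and that every pair of resources has load at most $n^{-1/3}$. Then there is a solution in which every test $\omega$ has value $(1\pm\kappa)\E\omega\pm n^{1/4}$.
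\end{lemma}

\begin{proof}
By adding trivial tasks, assume there are at least $n$ tasks. Draw $n$ independent \emph{samples} from the distribution of each task, and put $\sigma=\kappa/2$. By Chernoff's bound, we may assume the following. Every resource is in at most $(1-\sigma)n$ samples. Every pair of resources, and every pair of a task and a resource, is in at most $2n^{2/3}$ samples. Every test $\omega$ has total weight $(1\pm o(1))n\E\omega\pm n$ on the samples. Pad the samples with private resources so that each has exactly $s=r+1$ resources.

Reserve each resource independently with probability $\sigma$. A sample is \emph{main} if none of its resources is reserved, and \emph{spare} if all are. Put $D=(1-\sigma)^sn+n^{0.9}$. By McDiarmid's inequality, we may assume that:
\begin{itemize}
\item every task has between $D-2n^{0.9}$ and $D$ main samples, and at least $\sigma^sn/2$ spare samples;
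\item every resource is in at most $D$ main samples;
\item every test $\omega$ has total weight $(1\pm o(1))D\E\omega\pm O(n^{1.1})$ on the main samples.
\end{itemize}
Here a single resource changes each count in the first two items by at most $2n^{2/3}$ (we condition on the resource being counted), and changes the weight of a test by at most $n$.

The main samples, each together with its task, form an $(s+1)$-graph. Apply Theorem~\ref{thm:EGJ} with $\delta=0.1$. A test of total weight less than $D^{1.1}$ is bounded by first adding a constant weight of total $2D^{1.1}$. We obtain a matching on which every test has value $(1\pm o(1))\E\omega\pm O(n^{0.1})$. We may also include polynomially many weights $g\in[0,1]$ that depend only on the task. For each of these, the sum of $g$ over the unmatched tasks is at most $o(\sum g)+O(n^{0.1})$.

Give each task the uniform distribution on its spare samples. A task then uses a given resource with probability $O(n^{-1/3})$, the loads are $O(1)$, and a test $\omega$ has expectation $O(\E\omega+1)$. Among the weights $g$, include the probability of using each given resource, multiplied by a small constant times $n^{1/3}$, and the expected weight under each test. Over the unmatched tasks, the loads are then $o(1)$ and $\omega$ has expectation $o(\E\omega)+O(n^{0.1})$. Lemma~\ref{lem:greedy} now assigns these tasks, using reserved resources only.
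\end{proof}

A \emph{pattern} is a $k$-graph in which some vertices are \emph{old}, meaning that they are colors from $[n]$, and the others are \emph{new} symbols. We require every edge to contain a new vertex. An \emph{embedding} into $G\subseteq K_n^k$ replaces the new vertices by distinct colors, different from the old vertices, so that all edges land in $G$.

\begin{lemma}\label{lem:plant}
Fix $r$ and $\beta>0$, let $\theta>0$ be small in terms of them, and let $n$ be large. Consider patterns with at most $r$ vertices, such that a pattern with $s$ new vertices has at least $\beta n^s$ embeddings into $G$. Suppose that for every set $S$ of fewer than $k$ colors, at most $\theta n^{k-|S|}$ edges of the patterns have old part $S$. Then the patterns have edge-disjoint embeddings into $G$ whose union is $O_{r,\beta}(\theta)$-bounded.
\end{lemma}

\begin{proof}
Let each pattern choose an embedding uniformly at random. An edge with old part $S$ lands on a given $k$-set containing $S$ with probability at most $k!\,n^{|S|-k}/\beta$. Thus every $k$-set has load at most $2^kk!\,\theta/\beta$. Apply Lemma~\ref{lem:greedy}, with one test for each $(k-1)$-set, proportional to the number of used edges that contain it.
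\end{proof}

For every $C$, we have $\binom nk-Cn^{k-1}\ge(n-c)^k/k!$ when $c$ is large enough and $n$ is large. Hence Theorem~\ref{thm:main} is a consequence of the next statement.

\begin{theorem}\label{thm}
For all $k,\Delta\ge2$ there are $C$ and $n_0$ such that, for $n\ge n_0$, every $k$-graph $H$ with maximum degree at most $\Delta$ and at most $\binom nk-Cn^{k-1}$ edges has a harmonious coloring with colors from $[n]$.
\end{theorem}

\begin{proof}
The integer $C$ is chosen after Claim~\ref{cl:choice}. Deleting isolated vertices and adding disjoint edges, we may assume that $H$ has no isolated vertex and has exactly $m=\binom nk-Cn^{k-1}$ edges. Constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $k$ and $\Delta$. We take $\varepsilon$ small in terms of $k$ and $\Delta$, then $p$ small in terms of $\varepsilon$, then $\eta$ small in terms of $p$, and finally $n$ large. Constants in $O_\varepsilon(\cdot)$ may also depend on $\varepsilon$.

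Two vertices are adjacent if they lie in a common edge. Distances always refer to this adjacency in $H$. Balls of a fixed radius have $O(1)$ isomorphism types. So there are $\Theta(n^k)$ vertices, called \emph{centers}, that have pairwise distance at least $40$ and isomorphic rooted balls of radius $3$. We use half of the centers for patches and keep the other half for gadgets.

The \emph{patch} at a center $z$ consists of the edges that meet the \emph{interior} $I$, the set of vertices at distance at most $2$ from $z$. Its vertices at distance $3$ form its \emph{boundary}. Let $w$ be the number of edges in a patch. Let $N(z)$ be the set of neighbors of $z$, let $N[z]=N(z)\cup\{z\}$ and $d=|N(z)|$, and let $F=\{f\setminus\{z\}\colon z\in f\in H\}$.

\medskip
We start with the exchanges. A \emph{star} is a copy of the subhypergraph induced by $N[z]$. Let $E_1,\ldots,E_s$ be $k$-graphs whose vertices are old colors. An \emph{$(E_1,\ldots,E_s)$-gadget} consists of disjoint stars and $s$ \emph{states}. The noncentral vertices of each star receive distinct \emph{fixed} colors, old or new, and each state specifies colors for the centers. We require the following.
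\begin{enumerate}[(G1)]
\item There is a family $B$ of $k$-sets, each containing a new color, such that in state $i$ the color sets of the edges are exactly the members of $E_i\cup B$, each occurring once. We say that the gadget \emph{covers} $E_i$.
\item Every $k$-set of fixed colors of a star contains a new color and occurs among the fixed colors of no other star.
\item The old colors in any one member of $B$ lie in a single $V(E_i)$. The same holds for the old fixed colors of any one star.
\end{enumerate}
Whenever gadgets are combined, each is given its own new colors.

By Theorem~\ref{thm:design}, choose $q>k$ such that $K_{q-1}^{k-1}$ decomposes into copies of $F$. Let $R$ be a product of finite fields, each of order at least $d$, such that $\prod_{j<k}\binom{q-j}{k-j}$ divides $|R|$. Identify $N(z)$ with $[d]$, and choose $y_1,\ldots,y_d\in R$ whose differences are invertible. A polynomial $\pi$ over $R$ of degree at most $k-1$ defines the coloring $i\mapsto(i,\pi(y_i))$ of $N(z)$. Let $T_\pi$ be its image, and let $F_\pi$ be the resulting copy of $F$. Let $\Omega$ consist of the sets $\{(i,\alpha_i)\colon i\in S\}$ with $S\in F$ and $\alpha_i\in R$. Let $\Upsilon_\lambda$ be the set of these polynomials in which the coefficient of degree $k-1$ is $\lambda$. Interpolation shows that
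\begin{equation}\label{eq:poly}
\begin{gathered}
\text{the copies $F_\pi$ with $\pi\in\Upsilon_\lambda$ decompose $\Omega$, for each $\lambda\in R$;}\\
\text{no $k$-set lies in $T_\pi$ for two different $\pi$.}
\end{gathered}
\end{equation}

\begin{claim}\label{cl:star}
For every copy $F'$ of $F$ and any two colors $a,b\notin V(F')$, there is an $(a*F',b*F')$-gadget.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:star}]
Identify $F_0$ with $F'$, and regard the elements of $([d]\times R)\setminus T_0$ as new colors. Take one star for each nonzero $\pi\in\Upsilon_0\cup\Upsilon_1$, with the fixed colors given by $\pi$. In the first state, the centers belonging to $\Upsilon_1$ get color $a$ and the others get color $b$. In the second state, $a$ and $b$ are interchanged.

By~\eqref{eq:poly}, the edges through the centers receive $a*\Omega$ and $b*(\Omega\setminus F')$ in the first state, and $b*\Omega$ and $a*(\Omega\setminus F')$ in the second. Thus the sets $S\cup\{a\}$ and $S\cup\{b\}$ trade places for every $S\in\Omega\setminus F'$, and each such $S$ contains a new color. The remaining edges have fixed color sets. By~\eqref{eq:poly}, these sets are distinct and not contained in $T_0$. This gives (G1) and (G2), and (G3) is clear.
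\end{proof}

Repeating this exchange along a path in the Johnson graph moves a whole clique.

\begin{claim}\label{cl:walk}
For any two $q$-cliques $K$ and $K'$, there is a $(K,K')$-gadget with $O(1)$ stars.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:walk}]
Let $x_1,\ldots,x_{4q}$ list the vertices of $K$, then $2q$ new colors, then the vertices of $K'$. For each $i\in[3q]$, decompose the complete $(k-1)$-graph on $x_{i+1},\ldots,x_{i+q-1}$ into copies $F'$ of $F$. For each copy, take an $(x_i*F',x_{i+q}*F')$-gadget.

Call a $k$-set of positions \emph{short} if it lies within $q$ consecutive positions. If all these gadgets are in their first state, they cover each short set once, except those within the last $q$ positions. If all are in their second state, they cover each short set once, except those within the first $q$ positions.

A short set that lies in neither end block contains a new color. If it meets the first block, its new colors are among $x_{q+1},\ldots,x_{2q}$. If it meets the last block, they are among $x_{2q+1},\ldots,x_{3q}$. So these sets have distinct color sets even when $K$ and $K'$ overlap, and (G1) holds. Condition (G2) is inherited. Condition (G3) holds because no $q$ consecutive positions meet both end blocks.
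\end{proof}

We need gadgets with more than two states.

\begin{claim}\label{cl:choice}
There is $Q>k$, depending only on $F$, such that for any $Q$-cliques $K_1,\ldots,K_s$ there is a $(K_1,\ldots,K_s)$-gadget with $O_s(1)$ stars.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:choice}]
Take one star for every polynomial $\pi$ of degree at most $k-1$, treating all of $[d]\times R$ as new. Introduce new colors $a_{i,\lambda}$ for $i\in[s]$ and $\lambda\in R$. In state $i$, the center of a star with $\pi\in\Upsilon_\lambda$ gets color $a_{i,\lambda}$. By~\eqref{eq:poly}, the edges through the centers then receive $\bigcup_\lambda a_{i,\lambda}*\Omega$, and the other edges receive distinct fixed sets.

In $\bigcup_\lambda a_{i,\lambda}*\Omega$, every set of fewer than $k$ vertices lies in a multiple of $|R|$ edges. So this $k$-graph is $q$-divisible, and it has $u\binom qk$ edges for some integer $u$. By Theorem~\ref{thm:design}, choose $Q$ such that $K_Q^k$ decomposes into copies of the disjoint union of $u$ $q$-cliques. Take as many disjoint copies of the above construction as there are parts in this decomposition, and call their union the \emph{hub}. In state $i$, the edges through the centers of the hub receive a $q$-divisible $k$-graph $W_i$ with $\binom Qk$ edges. The $W_i$ are pairwise edge-disjoint.

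Apply Theorem~\ref{thm:omni} to the complete $k$-graph on $V(W_i)$, placed inside a sufficiently large complete $k$-graph whose other vertices are further new colors. We get a $k$-graph $A_i$ of bounded size, with no edge inside $V(W_i)$, such that both $A_i$ and $A_i\cup W_i$ decompose into $q$-cliques. Then $A_i\cup K_i$ and $A_i\cup W_i$ decompose into the same number of $q$-cliques. Pair up the cliques of the two decompositions and apply Claim~\ref{cl:walk} to each pair. The resulting stars can cover either $A_i\cup K_i$ or $A_i\cup W_i$.

In state $i$ of the whole gadget, the hub covers $W_i$, the $i$th group of stars covers $A_i\cup K_i$, and the $j$th group covers $A_j\cup W_j$ for each $j\ne i$. Apart from $K_i$, the color sets obtained do not depend on $i$, are distinct, and contain new colors. Conditions (G2) and (G3) follow from~\eqref{eq:poly} and Claim~\ref{cl:walk}.
\end{proof}

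Let $C$ be an integer at least as large as the constant of Fact~\ref{fact}(i) for each of the finitely many values of $Q$ that can arise. Choose $X\subseteq K_n^k$ by including each $k$-set independently with probability $p$. By Chernoff's bound, we may assume that $X$ is $2p$-bounded, that $|X|\ge p\binom nk/2$, and that for any at most $\Delta$ sets $S_i$ of size $k-1$,
\begin{equation}\label{eq:X}
\text{at least $p^\Delta n/2$ colors $a$ satisfy $S_i\cup\{a\}\in X$ for all $i$.}
\end{equation}
Let $A$ and $\F$ be given by Theorem~\ref{thm:omni} for $X$ and $Q$-cliques. Put
\[
\ell=\left\lfloor\frac{|X|+|A|-\eta n^k}{\binom Qk}\right\rfloor .
\]
Fact~\ref{fact}(i), applied to $X$, shows that $|\F|\ge\ell$.

\begin{claim}\label{cl:absorb}
There are an $O(p)$-bounded family $B\subseteq K_n^k\setminus(X\cup A)$, a set of $O(p)n^k$ centers not used for patches, and an injective coloring of $N(z)$ for each of these centers $z$, such that:
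\begin{enumerate}[{\rm(i)}]
\item every set of $b\le k$ colors occurs in at most $O(p)n^{k-b}+1$ of these neighborhoods;
\item for any $\ell$ edge-disjoint members of $\F$, these centers can be colored so that the color sets of the edges inside the sets $N[z]$ are exactly the members of $B$ and the edges of the $\ell$ cliques, each occurring once.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:absorb}]
Every $j$-set with $j<k$ lies in $O(p)n^{k-j}$ members of $\F$. Let $\Gamma$ be a multigraph on the vertex set $\F$ as in Fact~\ref{fact}(iii). By Lemma~\ref{lem:plant}, we can associate two $Q$-cliques, called \emph{wires}, with each edge of $\Gamma$, so that the wires are edge-disjoint, avoid $X\cup A$, and have an $O(p)$-bounded union. Here and in the next application we may take $\beta=1/2$, since only an $O(p)$-bounded family has to be avoided.

Fix $\F_0\subseteq\F$ of size $\ell$. For each $K\in\F$, take $d_\Gamma(K)+\mathbf 1_{K\in\F_0}$ gadgets from Claim~\ref{cl:choice}, each able to cover $K$ or any one wire at $K$. Turn each gadget into a pattern as follows. Its old vertices are the vertices of these cliques. Its edges include the family in (G1). For each star, we also add one further new symbol to the fixed colors and include all $k$-subsets of the resulting set. By (G3), the hypothesis of Lemma~\ref{lem:plant} holds with $\theta=O(p)$. Embed the patterns, avoiding $X\cup A$ and the wires, and realize the stars at distinct unused centers. There are enough centers because $p$ is small.

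Let $B$ consist of the edges of the wires and the images of the families in (G1). By (G2), each $k$-set included for a star belongs to that star alone. Every set of at most $k$ fixed colors of the star lies in one of these $k$-sets, and their images form an $O(p)$-bounded family. This proves (i).

For (ii), let $\F_1$ be the given family of $\ell$ cliques. Assign each wire to one end of its edge of $\Gamma$, and let
\[
x(K)=\bigl(\text{number of wires assigned to }K\bigr)+\mathbf 1_{K\in\F_1}-d_\Gamma(K)-\mathbf 1_{K\in\F_0}.
\]
Then $\sum_Kx(K)=0$. Choose the assignment that minimizes $\sum_Kx(K)^2$, and suppose that $x(K)>0$ for some $K$. Let $U$ be the set of vertices reachable from $K$ by steps that follow a wire from the end holding it to its other end.

If $x(K')<0$ for some $K'\in U$, pass each wire on a path from $K$ to $K'$ to its other end. Only $x(K)$ and $x(K')$ change, and the sum of squares decreases, which is impossible. Hence $\sum_{K'\in U}x(K')>0$. On the other hand, every wire leaving $U$ is held outside $U$, so
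\[
\sum_{K'\in U}x(K')=|\F_1\cap U|-|\F_0\cap U|-e_\Gamma(U,\F\setminus U).
\]
Since $|\F_1|=|\F_0|$, the first difference is at most $\min\{|U|,|\F\setminus U|\}$. The right side is therefore at most zero, a contradiction.

Thus $x$ vanishes. The gadgets at each $K$ can now cover the wires assigned to $K$, together with $K$ itself if $K\in\F_1$.
\end{proof}

The centers in Claim~\ref{cl:absorb} stay uncolored until the end, and we call their neighbors \emph{precolored}. Let $H'$ be obtained from $H$ by deleting the edges inside the sets $N[z]$ of these centers. Then
\begin{equation}\label{eq:Hprime}
|H'|=m-|B|-\ell\tbinom Qk=(1-O(p))\tbinom nk.
\end{equation}

\medskip
Our next aim is to color everything else except the interiors of the patches. Partition the vertices in question into $t=O(1)$ classes $U_1,\ldots,U_t$, each consisting of vertices at pairwise distance at least $14$. Order the vertices as follows: the precolored ones, then $U_1,\ldots,U_t$, then the interiors. An edge of $H'$ has \emph{label} $j\le t$ if its last vertex lies in $U_j$. It has label $t+1$ if it belongs to a patch. Let $m_j$ be the number of edges with label $j$, and put
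\[
p_j=\frac{m_j}{\binom nk}+\varepsilon\quad(j\le t),\qquad p_{t+1}=1-\sum_{j\le t}p_j .
\]
By~\eqref{eq:Hprime}, $p_{t+1}=m_{t+1}/\binom nk\pm O(\varepsilon)=\Theta(1)$.

Partition $K_n^k$ at random into $t+1$ families with these probabilities, and delete the members of $X\cup A\cup B$. Call the resulting families $G_1,\ldots,G_{t+1}$, and put $Y=G_{t+1}$. By Chernoff's bound, we may assume that for any $O(1)$ distinct $(k-1)$-sets $S_i$ and any labels $j_i$,
\begin{equation}\label{eq:typ}
\bigl|\{a\colon S_i\cup\{a\}\in G_{j_i}\text{ for all }i\}\bigr|=(1\pm O_\varepsilon(p))\,n\prod_ip_{j_i}.
\end{equation}
For an edge $f$ with label $j$, write $G_f=G_j$ and $p_f=p_j$.

A partial coloring is \emph{admissible} if any two colored vertices at distance at most $6$ have different colors. When the turn of a vertex $v$ comes, a color is \emph{available} if it keeps the coloring admissible and sends every edge $f\in H'$ with last vertex $v$ into $G_f$. By~\eqref{eq:typ}, the number of available colors is $(1\pm O_\varepsilon(p))n\prod_fp_f$, where the product is over these edges. To color $v$ \emph{at random} is to choose an available color uniformly.

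\begin{claim}\label{cl:rounds}
The precoloring extends to an admissible coloring $\varphi$ of $U_1\cup\dots\cup U_t$ such that:
\begin{enumerate}[{\rm(i)}]
\item for $j\le t$, the edges with label $j$ receive distinct members of $G_j$;
\item the unused members of $G_1\cup\dots\cup G_t$ form an $O(\varepsilon)$-bounded family $J$;
\item for $1\le b\le k$, every set of $b$ colors is received by $O_\varepsilon(n^{k-b}+n^{1/4})$ sets of $b$ colored vertices of diameter at most $6$;
\item if the interiors are then colored at random, vertex by vertex, every member of $Y$ is received by an expected number of $1\pm O(\varepsilon)$ patch edges.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:rounds}]
For $f\in H'$, let $D_f$ be the set of vertices within distance $6$ of $f$. Each class meets $D_f$ in at most one vertex. Call $f$ \emph{exceptional} if $D_f$ contains a precolored vertex, and \emph{ordinary} otherwise. There are $O(p)n^k$ exceptional edges, and all patch edges are ordinary.

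Let $f$ be ordinary, and let $\chi$ be a sequence of $k$ distinct colors, viewed as a coloring of the vertices of $f$ in their order. Suppose that the last vertex of $f$ is still uncolored, and let $\varphi$ be the current coloring. Let $\mathcal E$ be the set of edges $g\in H'\setminus\{f\}$ such that the last vertex of $g$ is an uncolored vertex of $f$, and all vertices of $g\setminus f$ are colored. Put $\Phi(f,\chi)=0$ unless $\psi=\varphi\cup\chi$ is well defined and admissible. In that case, put
\[
\Phi(f,\chi)=n^{b}\prod_{g\in\mathcal E}\frac{\mathbf 1_{\psi(g)\in G_g}}{p_g},
\]
where $b$ is the number of colored vertices of $f$. Initially $\Phi(f,\chi)=1$, and always $\Phi(f,\chi)=O_\varepsilon(n^{k-1})$. If $\Phi(f,\chi)=0$, then it remains zero and $f$ cannot receive $\chi$.

Suppose that $\Phi(f,\chi)>0$ and that the next vertex $v$ of $D_f$ is colored at random. If $v$ is not the last vertex of $f$, then the new value $\Phi'$ satisfies
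\begin{equation}\label{eq:mart}
\E\,\Phi'(f,\chi)=(1\pm O_\varepsilon(p))\,\Phi(f,\chi).
\end{equation}
To see this, first let $v\notin f$. Admissibility of $\psi$ excludes at most $k$ further colors at $v$. The edges that enter $\mathcal E$ contain $v$ and differ from the edges with last vertex $v$. For all edges $g$ of these two kinds, the sets $\psi(g\setminus\{v\})$ are distinct, because $\psi$ is admissible. So~\eqref{eq:typ} gives~\eqref{eq:mart}.

Now let $v\in f$. Every edge $g$ with last vertex $v$ lies in $\mathcal E$. Hence $\chi(v)$ is available, and it is chosen with probability $(1\pm O_\varepsilon(p))/(n\prod_gp_g)$. If it is chosen, then $\Phi$ is multiplied by $n\prod_gp_g$, and otherwise $\Phi$ becomes zero. This proves~\eqref{eq:mart}.

The same computation applies when $v$ is the last vertex of $f$. If the set of colors in $\chi$ belongs to $G_f$, it gives
\begin{equation}\label{eq:last}
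\Pr(f\text{ receives }\chi)=(1\pm O_\varepsilon(p))\frac{\Phi(f,\chi)}{n^kp_f}.
\end{equation}

We color $U_1,\ldots,U_t$ in turn, maintaining (i), (iii), and the following two properties.
\begin{enumerate}[(a)]
\item For $1\le b<k$, every set of $b$ colors is received by $O_\varepsilon(p)n^{k-b}$ sets of $b$ colored vertices that lie in exceptional edges.
\item For every $\chi$ and every label $j$ whose turn has not yet passed, the sum of $\Phi(f,\chi)$ over the ordinary edges with label $j$ is $m_j\pm O_\varepsilon(p)n^k$.
\end{enumerate}
These hold at the start by Claim~\ref{cl:absorb}(i).

For the class $U_j$, consider the following assignment problem. The tasks are the vertices of $U_j$, and the options are their available colors, with the uniform distribution. An option uses the color sets of the edges that it completes. A task uses a given resource with probability $O_\varepsilon(1/n)$. Two edges with last vertex $v$ together contain at least $k$ other vertices, so (iii) shows that a pair of resources has load $O_\varepsilon(n^{-3/4})$.

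By (a), the exceptional edges contribute $O_\varepsilon(p)$ to any load. Summing~\eqref{eq:last} over the $k!$ orderings of a member of $G_j$ and using (b), we find that its load is
\begin{equation}\label{eq:load}
\frac{m_j}{p_j\binom nk}\pm O_\varepsilon(p)=1-\frac{\varepsilon}{p_j}\pm O_\varepsilon(p)\le1-p.
\end{equation}
So Lemma~\ref{lem:nibble} applies with $\kappa=p$, and it gives (i) for $j$. We use three kinds of tests, each scaled to take values in $[0,1]$.

The first kind counts the newly colored $b$-sets in (iii) or (a) that receive given colors. Such a set consists of one vertex of $U_j$ and an earlier $(b-1)$-set of the same kind. For $b\ge2$, each earlier set extends in $O(1)$ ways. For $b=1$, there are $O(n^k)$ vertices in (iii) and $O(p)n^k$ in (a). A vertex takes a given color with probability $O_\varepsilon(1/n)$, so the bounds in (iii) and (a) persist with larger constants.

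The second kind is, for each $\chi$ and each later label, the sum of the new values $\Phi(f,\chi)$ over the ordinary edges $f$ with that label for which $D_f$ meets $U_j$. Each term depends on a single task, and each task affects $O(1)$ terms. The additive error in Lemma~\ref{lem:nibble} is thus $O_\varepsilon(n^{k-3/4})$, and~\eqref{eq:mart} preserves (b).

The third kind counts the used members of $G_j$ that contain a given $(k-1)$-set. By~\eqref{eq:typ} and~\eqref{eq:load}, at most $2\varepsilon n$ such members remain unused. This gives (ii).

Finally, apply~\eqref{eq:mart} and~\eqref{eq:last} to the random coloring of the interiors. By (b), the expectation in (iv) is $m_{t+1}/(p_{t+1}\binom nk)\pm O_\varepsilon(p)=1\pm O(\varepsilon)$.
\end{proof}

It remains to color the interiors. The sets still free outside $X\cup A\cup B$ form the family $U=J\cup Y$. By~\eqref{eq:Hprime},
\begin{equation}\label{eq:count}
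|U|=m_{t+1}-m_X,\qquad\text{where}\quad m_X=|X|+|A|-\ell\tbinom Qk-Cn^{k-1}=(\eta+o(1))n^k.
\end{equation}
We shall use all of $U$ and exactly $m_X$ members of $X$.

Let $S$ be a set of fewer than $k$ colors. Claim~\ref{cl:rounds}(iv) implies that
\begin{equation}\label{eq:bdry}
\text{at most $2n^{k-|S|}$ patch edges have boundary part with color set $S$,}
\end{equation}
since each such edge always receives a member of $Y$ containing $S$. Set aside $r=\lfloor 2m_X/(2w-1)\rfloor$ random patches, and call the others \emph{main}. By Chernoff's bound, we may assume that~\eqref{eq:bdry} holds for the patches set aside with $O(\eta)$ in place of $2$.

The main patches have $m_{t+1}-wr=\rho|U|$ edges, which defines $\rho$. We have
\begin{equation}\label{eq:rho}
(1-\rho)|U|=wr-m_X=r/2\pm O(1),\qquad\text{so}\qquad 1-\rho=\Theta(\eta).
\end{equation}

Fix an edge $f_0$ through the center of each patch. A patch is \emph{clear} of a set of colors if none of these colors appears within distance $8$ of its center. By Claim~\ref{cl:rounds}(iii), all but $O_\varepsilon(n^{k-1})$ patches are clear of any given $O(1)$ colors.

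Suppose that $f_0$, or all of $N[z]$, is colored injectively with colors of which the patch is clear. Every patch edge not inside this set still has an uncolored vertex. By~\eqref{eq:typ}, the $s$ remaining interior vertices can be colored admissibly in $\Theta(n^s)$ ways so that all those edges land in $Y$. We call these colorings \emph{completions}.

\begin{claim}\label{cl:boost}
Each main patch has a probability distribution on the admissible colorings of its interior that send its edges into $U$, such that every coloring has probability $O(n^{-|I|})$ and every member of $U$ has load exactly $\rho$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:boost}]
Start with the random coloring in Claim~\ref{cl:rounds}(iv). It gives each admissible coloring with all edges in $Y$ a probability between $n^{-|I|}$ and $O(n^{-|I|})$. The patches set aside contribute $O(\eta)$ to each load. So the main patches put load $1\pm O(\varepsilon)$ on each member of $Y$.

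For each $e\in J$, add a measure of total mass $\rho$ as follows. Choose a uniformly random main patch clear of $e$, color $f_0$ with $e$ in a fixed order, and choose a uniformly random completion. Each patch gains mass $O(\varepsilon)$, and we scale down its original distribution by the same amount. Each coloring gains mass $O(n^{-|I|})$. Every member of $J$ now has load $\rho$.

The new measures add $O(\varepsilon)$ to the load of a member of $Y$. Indeed, the prescribed part of a patch edge other than $f_0$ is either a proper subset of $e$ or a set of boundary colors. In the first case the bound follows because $J$ is $O(\varepsilon)$-bounded. In the second it follows from~\eqref{eq:bdry} and the bound $O(\varepsilon)$ on the mass gained by each patch.

Let $x(e)$ be $\rho$ minus the load of $e\in Y$. Then $|x(e)|=O(\varepsilon)$ and $\sum_{e\in Y}x(e)=0$. We correct this error by recoloring centers.

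Put $M=d+k+1\ge2k$. We first show that the differences $a*F'-b*F'$ inside $K_M^k$, viewed as real vectors, span all vectors with sum zero. Here $F'$ ranges over the copies of $F$ avoiding $a$ and $b$. Let $y$ be orthogonal to all these differences, and fix $a\ne b$. The function $S\mapsto y(S\cup\{a\})-y(S\cup\{b\})$ on the $(k-1)$-subsets of $[M]\setminus\{a,b\}$ sums to zero on each copy of $F$. Averaging over copies, it sums to zero over the $(k-1)$-subsets of each $d$-set. It therefore vanishes by Fact~\ref{fact}(ii). Since the Johnson graph is connected, $y$ is constant, as required. Fix a linear combination of these differences equal to $\mathbf 1_{[k]}-\mathbf 1_{[M]\setminus[M-k]}$.

For $e,e'\in Y$, choose uniformly at random two ordered $M$-cliques in $Y$ with the following properties. One begins with $e$ and the other with $e'$, in fixed orders. They end with the same ordered $k$-set $e''$. The $2M-3k$ colors to be chosen are distinct and lie outside $e\cup e'$. By~\eqref{eq:typ}, there are $\Theta(n^{2M-3k})$ choices. Applying the fixed combination in the two cliques expresses
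\[
\mathbf 1_e-\mathbf 1_{e'}=(\mathbf 1_e-\mathbf 1_{e''})-(\mathbf 1_{e'}-\mathbf 1_{e''})
\]
in terms of $O(1)$ differences $a*F'-b*F'$.

To realize one such difference, choose a uniformly random main patch clear of the clique. Color $N(z)$ according to $F'$, and choose a uniformly random completion that avoids the colors of the clique. Give weight $+1$ to this coloring with $a$ at the center, and weight $-1$ to the same coloring with $b$ at the center. Both colorings are admissible and send all edges into $Y$.

Average over all random choices, multiply by $x(e)/|Y|$, and sum over $e,e'\in Y$. We obtain a signed measure with mass zero on each patch. Its load is $x$, because $\sum_ex(e)=0$.

In this sum, any given ordered $M$-clique has total absolute weight $O(\varepsilon n^{k-M})$. A coloring of $N[z]$ arises from $O(n^{M-d-1})$ ordered cliques. A given patch is chosen with probability $O(n^{-k})$, and a given completion with probability $O(n^{d+1-|I|})$. So the signed measure changes the probability of each coloring by $O(\varepsilon n^{-|I|})$. Since $\varepsilon$ is small, all probabilities stay nonnegative when it is added.
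\end{proof}

We can now finish the coloring. Regard the main patches as tasks, with the distributions of Claim~\ref{cl:boost}. A patch uses a given member of $U$ with probability $O(1/n)$. Two edges of a patch together contain $i\ge1$ interior vertices and $b$ boundary vertices, where $i+b\ge k+1$. By Claim~\ref{cl:rounds}(iii), every pair of resources has load $O_\varepsilon\bigl(n^{-i}(n^{k-b}+n^{1/4})\bigr)=O_\varepsilon(n^{-3/4})$.

Apply Lemma~\ref{lem:nibble} with $\kappa=\Theta(\eta)$, using tests that count the used sets containing each $(k-1)$-set. This colors the main patches so that their edges receive distinct members of $U$. By~\eqref{eq:rho}, the unused family $U'\subseteq U$ is $O(\eta)$-bounded and has $wr-m_X=r/2\pm O(1)$ members.

Greedily give each $e\in U'$ its own patch, among those set aside, that is clear of $e$, and color its edge $f_0$ with $e$. The remaining edges of each of the $r$ patches form a pattern. Each old part is a proper subset of a member of $U'$ or a set of boundary colors. So the counting hypothesis of Lemma~\ref{lem:plant} holds with $\theta=O(\eta)$. By~\eqref{eq:X}, its embedding hypothesis holds for $G=X$ with $\beta=(p^\Delta/4)^{|I|}$. Since $\eta$ is small in terms of $p$, the lemma completes these patches using distinct members of $X$. Exactly $wr-|U'|=m_X$ members are used.

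The edges of $H'$ now have distinct color sets of size $k$, none of them in $A\cup B$. Let $L$ be the unused part of $X$. By~\eqref{eq:count},
\[
|L|+|A|=\ell\tbinom Qk+Cn^{k-1}.
\]
By Fact~\ref{fact}(i), there is a $Q$-divisible $L'\subseteq L$ with $|L'|+|A|\ge\ell\binom Qk$. By Theorem~\ref{thm:omni}, $L'\cup A$ contains $\ell$ edge-disjoint members of $\F$. Color the remaining centers as in Claim~\ref{cl:absorb}(ii). These centers lie in no edge of $H'$, and the edges of $H\setminus H'$ receive distinct members of $B\cup L'\cup A$. Hence the resulting coloring of $H$ is harmonious.
\end{proof}

\end{document}
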